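\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hyphens]{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}

\title[Approaching the fractional chromatic number of the plane]{Finite graphs approach the fractional chromatic number of the plane at an explicit rate, but never reach it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C10, 05C72, 11L15}
\keywords{Fractional chromatic number, unit distance graphs, distance-avoiding sets, Weyl sums}

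\begin{document}

\begin{abstract}
Let $m_1$ be the supremum of the upper densities of measurable planar sets with no two points at distance 1. We prove that the largest fractional chromatic number of a planar unit distance graph on $n$ vertices lies between $1/m_1-C/\log\log\log n$ and $1/m_1-cn^{-2/3}$. The limit $1/m_1>4.048$ was recently identified by Li and Su, with no rate of convergence. Our upper estimate shows that no finite graph attains it.

The lower estimate is witnessed by discrete cubes in multiquadratic number fields. The proof uses exponential sums with Chebyshev polynomials in place of the rigidity theorem behind the qualitative result.

We obtain corresponding estimates for the least independence number of $n$ points in the plane. We also show that the plane over $\Q(\sqrt2,\sqrt3,\sqrt5,\dots)$ has the same chromatic number as the real plane.
\end{abstract}

\maketitle

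\section{Introduction}

How many colours are needed for the points of the plane, if points at distance 1 may not share a colour? The answer $\chi(\R^2)$ to this question of Hadwiger and Nelson is at least 5 by the work of de Grey \cite{deG}, and it is 6 or 7 by a recent preprint of OpenAI \cite{OAI}.

\medskip

This paper is about the linear relaxation of the question, the \emph{fractional chromatic number} $\chi_f(\R^2)$. Explicit finite graphs gave lower bounds just short of 4, see \cite{CR,BPS}. Matolcsi, Ruzsa, Varga and Zs\'amboki \cite{MRVZ} then proved $\chi_f(\R^2)\ge4$. They conjectured that 4 is the supremum of $\chi_f(G)$ over finite unit distance graphs $G$, and that no finite graph attains it. D\'ucz and Varga \cite{DV} refuted this by raising the bound to $4.0007$. Finally, Li and Su \cite{LS} proved that the infimum of the independence ratios of finite unit distance graphs is $m_1$, the supremum of the upper densities of measurable 1-avoiding sets. Together with the bounds on $m_1$ of Ambrus et al.\ \cite{ACMVZ} and of Croft \cite{Croft}, this gives
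\begin{equation}\label{known}
4.048<\frac1{0.2470}\le\chi_f(\R^2)=\frac1{m_1}\le\frac1{\delta_{\rm Croft}}<4.36 .
\end{equation}
The proof in \cite{LS} combines compactness with a rigidity theorem from \cite{OAI}. It gives no bound on the size of a graph that comes within $\eps$ of the limit, and it does not decide whether the limit is reached.

\medskip

Our main result, Corollary \ref{main}, addresses both points. Let $\chi_f^{(n)}$ be the largest fractional chromatic number of a unit distance graph on $n$ vertices. There are absolute constants $c,C>0$ such that, for all large $n$,
\begin{equation}\label{intro1}
\frac1{m_1}-\frac{C}{\log\log\log n}\le\chi_f^{(n)}\le\frac1{m_1}-\frac{c}{n^{2/3}} .
\end{equation}
In particular, the non-attainment conjectured in \cite{MRVZ} is true once 4 is replaced by the correct constant. Erd\H os \cite{Er} asked for estimates of the least independence number $f(n)$ of a unit distance graph on $n$ vertices. We prove
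\begin{equation}\label{intro2}
m_1n+cn^{1/3}\le f(n)\le m_1n+\frac{Cn}{\log\log\log n}.
\end{equation}
The best previous bounds were $f(n)\ge m_1n$, due to Larman and Rogers \cite{LR}, and $f(n)\le m_1n+o(n)$, from \cite{LS}.

\medskip

The main new tool is Lemma \ref{dichotomy}, a finite substitute for the rigidity theorem. If $w=e^{i\theta}$, then $w^j+w^{-j}$ is an integer polynomial in $t=\cos\theta$. Hence, if an additive character of the plane is biased on two stretches of a geometric progression of unit vectors, then a Weyl sum in $t$ is large. We show that this forces the character to look continuous on a fine lattice in the plane, apart from rare exceptions.

The overall plan comes from \cite{OAI,LS}: average over rotations, separate the continuous characters from the others, and read off a measurable set. We use none of the theorems of those papers in proving \eqref{intro1} and \eqref{intro2}. F{\o}lner sets of rotations and discrete cubes were already used in \cite{MRVZ}. Davies \cite{Dav} transferred measurable bounds to finite graphs in dimensions $d\ge4$ by estimating exponential sums over lattices.

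\medskip

The construction uses only square roots of integers. As a further result (Corollary \ref{field}), the plane over $\Q(\sqrt2,\sqrt3,\sqrt5,\dots)$ has the same chromatic number as $\R^2$. Davies \cite{Dav} raised the possibility of reductions of this kind.

\medskip

Two things are not achieved. We do not narrow the numerical interval in \eqref{known}, so the conjecture $m_1=\delta_{\rm Croft}$ of \cite{MRVZ,DV} remains open. Also, the two error terms in \eqref{intro1} are far apart.

\medskip

Section \ref{sec2} fixes the notation. In Section \ref{sec3} we prove the upper estimate in \eqref{intro1}, and we bound the density of a set with few unit distances. In Section \ref{sec4} we construct the graphs and deduce the main results. The exponential sum estimate used there is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec2}

We identify $\R^2$ with $\C$, write $\xi\cdot z$ for the real scalar product, and put $e(x)=e^{2\pi ix}$. All implied constants are absolute. A \emph{graph} is a set of points of the plane, with edges joining the pairs at distance 1. Its independence number is $\alpha(G)$.

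\medskip

The \emph{fractional chromatic number} $\chi_f(G)$ is the infimum of the total weight of finitely many nonnegatively weighted independent sets that cover each vertex with weight at least 1. For finite $G$, the number $1/\chi_f(G)$ is the largest $p$ such that some random independent set contains every vertex with probability at least $p$. Thus $\chi_f(G)\ge|G|/\alpha(G)$, and
\begin{equation}\label{hall}
1/\chi_f^{(n)}\le f(n)/n .
\end{equation}

A set is \emph{1-avoiding} if it is independent, and \emph{periodic} if it is measurable and invariant under some lattice of rank 2. The number $m_1$ is also the supremum of the densities of periodic 1-avoiding sets: cut out a large square and repeat it with gaps. By inner regularity, we may even take these sets to be unions of half-open cells of a fine square grid. The translates of such a set by grid vectors cover the plane evenly. Hence
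\begin{equation}\label{easy}
\chi_f(\R^2)\le1/m_1 .
\end{equation}

Let $\sigma$ be the uniform probability measure on the unit circle. Its Fourier transform $\Omega(\xi)=J_0(2\pi|\xi|)$ satisfies
\begin{equation}\label{bessel}
|\Omega(\xi)|\ll|\xi|^{-1/2},\qquad 1-\Omega(\xi)\asymp\min(1,|\xi|^2).
\end{equation}
For a bounded periodic function $h$, we write $\mean h$ for its mean and $\widehat h(\xi)$ for its Fourier coefficients, and we put
\begin{equation}\label{energy}
\cE(h)=\int\big\langle\,\overline{h(\cdot)}\,h(\cdot+y)\big\rangle\,d\sigma(y)=\sum_\xi|\widehat h(\xi)|^2\,\Omega(\xi).
\end{equation}
Let $A$ be a periodic set. A \emph{random copy} of a finite graph is obtained by a uniformly random rotation, followed by a uniformly random translation modulo the periods of $A$. Each vertex of the copy lies in $A$ with probability $\mean{\one_A}$. Each edge has both ends in $A$ with probability $\cE(\one_A)$.

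\medskip

A \emph{character} of an additive group is any homomorphism to the unit circle; continuity is not assumed. Every character of a subgroup of $\C$ extends to $\C$.

\section{Fractional chromatic number and sets with few unit distances}\label{sec3}

In this section we study sets that are almost 1-avoiding. We first show that a few unit distances allow a gain in density, which a finite graph can exploit. We then bound that gain from above.

The gain comes from the union of a set with a nearby copy of itself. Such unions also appear in the recent work \cite{cap} on the double cap conjecture.

\begin{theorem}\label{gap}
There is an absolute constant $c>0$ with the following property. If $\Delta\ge1$ and every subgraph of a finite graph $G$ has a vertex of degree at most $\Delta$, then
\[
1/\chi_f(G)\ge m_1+c\Delta^{-2}.
\]
\end{theorem}

\begin{proof}
Let $A$ be a periodic 1-avoiding set of density $\delta$, and put $a_\xi=|\widehat{\one_A}(\xi)|^2$. Let $v$ be uniform on the circle of radius $r$ about the origin, and put
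\[
b(r)=\E\,\mean{\one_{(A+v)\setminus A}}=\sum_\xi a_\xi\big(1-\Omega(r\xi)\big).
\]
For a positive integer $j$, the set $(A+jv)\setminus A$ is covered by $j$ translates of $(A+v)\setminus A$. So $b(jr)\le jb(r)$. Since $b(1)=\delta$, we get $b(r)\ge\delta r$ whenever $1/r$ is an integer.

Let $B=A\cup(A+v)$. The quadratic form $\cE$ vanishes at $\one_A$ and at $\one_{A+v}$, so
\[
\cE(\one_B)\le\cE(\one_A+\one_{A+v})=-\cE(\one_A-\one_{A+v}).
\]
Averaging over $v$ and using \eqref{bessel}, we obtain
\[
\E\,\cE(\one_B)\ll\sum_{\xi\ne0}a_\xi\min(1,r^2|\xi|^2)\,|\xi|^{-1/2}.
\]
The terms with $r|\xi|>1$ contribute $O(r^{1/2}b(r))$. For $j\ge0$, the sum of the $a_\xi$ with $2^{-j-1}<r|\xi|\le2^{-j}$ is $O(b(2^jr))=O(2^jb(r))$. Each of these has weight $O(4^{-j}(2^jr)^{1/2})$. Summing over $j$ gives
\[
\E\,\cE(\one_B)\le C_0\,r^{1/2}b(r)
\]
for an absolute constant $C_0\ge1$.

Order the vertices of $G$ so that each has at most $\Delta$ earlier neighbours. Take a random copy of $G$, and keep the vertices that lie in $B$ and have no earlier neighbour in $B$. They form an independent set, which contains any given vertex with probability at least
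\[
\delta+b(r)\big(1-C_0\Delta r^{1/2}\big).
\]
For $1/r=\lceil4C_0^2\Delta^2\rceil$, this is at least $\delta(1+r/2)$. Now let $\delta\to m_1$.
\end{proof}

It is known that a set of density above $m_1$ contains many unit distances; see \cite{Bukh,CS}. We need an explicit form of this fact.

\begin{theorem}\label{super}
If $h$ is periodic, $0\le h\le1$, and $\cE(h)\le e^{-\ell}$ for some $\ell\ge1$, then
\[
\mean h\le m_1+O(1/\ell).
\]
\end{theorem}

\begin{proof}
Let $\Phi(\ell)\in[0,1]$ be the supremum of $\mean h-m_1$ over all such $h$. Let $\ell$ be large, and put
\[
\eta=\ell^4e^{-\ell},\qquad\lambda=\frac12+\frac1\ell,\qquad\ell'=\frac\ell2-3\log\ell .
\]
Let $\mu$ be the uniform probability density on the disc of radius $\eta$ about the origin, and let $g=\mu*h$. Put $g_1=\min(1,g/\lambda)$ and $A=\{g>\lambda\}$. Then $\mean g=\mean h$ and
\begin{equation}\label{split}
g\le\lambda g_1+(1-\lambda)\one_A .
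\end{equation}
We bound the means of the two terms separately.

We have $0\le1-\widehat\mu(\xi)^2\ll\min(1,\eta^2|\xi|^2)$. By \eqref{bessel} and \eqref{energy}, it follows that $|\cE(g)-\cE(h)|\ll\eta^{1/2}$. Therefore $\cE(g_1)\le4\cE(g)\le e^{-\ell'}$, and
\[
\mean{g_1}\le m_1+\Phi(\ell').
\]

The function $g$ is Lipschitz with constant $O(1/\eta)$. Let $A'$ be the open set of points of $A$ at distance 1 from another point of $A$. If $x\in A'$, then $g(x+y)\ge1/2$ for a set of unit vectors $y$ of $\sigma$-measure $\gg\eta/\ell$. Since $ab\ge a+b-1$ for $a,b\in[0,1]$, each such $y$ satisfies
\[
\int\mu(s)\,h(x-s)\,h(x-s+y)\,ds\ge g(x)+g(x+y)-1\ge1/\ell .
\]
Thus the nonnegative function $\mu*\big(h\,(\sigma*h)\big)$ is $\gg\eta/\ell^2$ on $A'$. Its mean is $\cE(h)\le e^{-\ell}$, so $A'$ has density $O(\ell^{-2})$. As $A\setminus A'$ is 1-avoiding,
\[
\mean{\one_A}\le m_1+O(\ell^{-2}).
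\]

Now \eqref{split} gives $\Phi(\ell)\le\lambda\Phi(\ell')+O(\ell^{-2})$. Since $\lambda\ell=\ell'+3\log\ell+1$, this implies
\[
1+\ell\,\Phi(\ell)\le\Big(1+O\Big(\frac{\log\ell}{\ell}\Big)\Big)\big(1+\ell'\Phi(\ell')\big).
\]
Iterate this inequality until $\ell$ falls below a fixed constant. Each step at least halves $\ell$, so the product of the factors is bounded. Hence $\ell\,\Phi(\ell)=O(1)$.
\end{proof}

\section{Constructing a graph $G$ with $\chi_f(G)\ge1/m_1-\eps$}\label{sec4}

We construct a graph whose independent sets can be turned into periodic sets with few unit distances. From now on $X$ is a sufficiently large integer, and
\[
K=X^{260},\quad D=X^{310},\quad L=X^{320},\quad H=X^{330},
\]
\[
N=H^{17},\qquad Q=\big((H^5)!\big)^{H^6}.
\]
The exponents are not optimized. Note that $\log Q\le H^{12}$, and that every positive integer up to $H$ divides $Q$.

\begin{defi}
A character $\varphi$ of $\Q$ is \emph{$(d,B)$-flat} if there is a real $\xi$ with $|\xi|\le B$ such that $\varphi(x)=e(\xi x)$ for all $x\in Q^{-d}\Z$.
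\end{defi}

A $(d,B)$-flat character is also $(d',B)$-flat for $d'\le d$.

Let $T_j$ be the Chebyshev polynomials, so that $T_j(\cos\theta)=\cos j\theta$ for $j\in\Z$. Put
\[
W_{d,a}=2T_{d-a}-2T_{d+a},\qquad\text{so that}\qquad W_{d,a}(\cos\theta)=4\sin d\theta\,\sin a\theta .
\]
This polynomial has integer coefficients and degree at most $|d|+|a|$. For $w=e^{i\theta}$ and $t=\cos\theta$, expanding in powers of $w$ gives
\begin{align}
w^{c-j}+w^{c+j}&=2T_j(t)\,w^c,\label{id1}\\
W_{d,c_2-c_1}(t)\,w^c&=W_{d,c-c_1}(t)\,w^{c_2}-W_{d,c-c_2}(t)\,w^{c_1}.\label{id2}
\end{align}

The rotations in our construction are supplied by the next lemma, which is proved in Appendix \ref{app}.

\begin{lemma}\label{sample}
There are $t_1,\dots,t_N\in Q^{-1}\Z\cap(0,\frac12]$ such that the following hold, with $w_\nu=t_\nu+i\sqrt{1-t_\nu^2}$.
\begin{enumerate}
\item[(i)] If $D\le d\le3L$, $1\le a\le K$, and the character $\varphi$ of $\Q$ is not $(d,X^{60})$-flat, then
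\[
\Big|\frac1N\sum_{\nu=1}^N\varphi\big(W_{d,a}(t_\nu)\big)\Big|\le X^{-10}.
\]
\item[(ii)] We have
\[
\frac1N\sum_{\nu=1}^N\ \sup_{|\xi|\le X^{127}}\Big|\frac1K\sum_{k=0}^{K-1}e(\xi\cdot w_\nu^{2k})-\Omega(\xi)\Big|\le\frac1X .
\]
\end{enumerate}
\end{lemma}

Fix these numbers. Choose $\nu\in\{1,\dots,N\}$ and $k_1,\dots,k_N\in\{0,\dots,H-1\}$ uniformly and independently, and put
\[
t=t_\nu,\qquad w=w_\nu,\qquad u=w_1^{k_1}\cdots w_N^{k_N}.
\]
Then $u$ is independent of $\nu$. Multiplying $u$ by $w^c$ shifts one exponent by $c$. Hence, writing $d_{\rm TV}$ for the total variation distance between laws,
\begin{equation}\label{folner}
d_{\rm TV}\big((uw^c,\nu),\,(u,\nu)\big)\le|c|/H\qquad(c\in\Z).
\end{equation}

Given a character $\psi$ of $\C$, we call a unit vector $v$ \emph{$(d,B)$-flat} if the character $x\mapsto\psi(vx)$ of $\Q$ is $(d,B)$-flat. We also put
\[
S_\psi(v,w)=\frac1K\sum_{k=0}^{K-1}\psi(vw^{2k}).
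\]

\begin{lemma}\label{dichotomy}
Let $\psi$ be any character of $\C$. With probability $1-O(1/X)$, either $|S_\psi(u,w)|\le1/X$, or both $u$ and $uw$ are $(2K,X^{126})$-flat.
\end{lemma}

\begin{proof}
Call an integer $p$ \emph{biased} if $|S_\psi(uw^{2p},w)|>1/X$. We must show that, outside an event of probability $O(1/X)$, if 0 is biased then $u$ and $uw$ are $(2K,X^{126})$-flat.

\medskip

\emph{Step 1: there are many biased integers on both sides of 0.}
Call $p$ \emph{poor} if it is biased but $[p+D,p+L]$ contains fewer than $L/X$ biased integers. By considering the least poor integer in $[1,L]$, we see that this interval contains at most $L/X+D$ poor integers. By \eqref{folner}, the probability that 0 is poor is therefore at most
\[
1/X+D/L+2L/H=O(1/X).
\]
The same argument works on the left. So we may assume that each of $[-L,-D]$ and $[D,L]$ contains at least $L/X$ biased integers.

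\medskip

\emph{Step 2: two nearby powers of $w$ give flat directions.}
Fix integers $p\in[-L,-D]$ and $q\in[D,L]$. For $0\le k,k'<K$, put $c=p+q+k+k'$ and $j=q-p+k'-k$. By \eqref{id1},
\begin{equation}\label{product}
S_\psi(uw^{2p},w)\,S_\psi(uw^{2q},w)=\frac1{K^2}\sum_{c=p+q}^{p+q+2K-2}Z_c,
\end{equation}
where
\[
Z_c=\sum_{j\in\mathcal J_c}\psi\big(2T_j(t)\,uw^c\big).
\]
Here $\mathcal J_c$ is a non-random set of at most $K$ integers of equal parity in the interval $(q-p-K,\,q-p+K)$.

Call $c$ \emph{large} if $|Z_c|\ge K/(4X^2)$. Call it \emph{exceptional} if it is large but $uw^c$ is not $(q-p-K,X^{60})$-flat.

For $j>j'$ in $\mathcal J_c$ we have $2T_{j'}-2T_j=W_{d,a}$, with $d=(j+j')/2$ and $a=(j-j')/2$. Here $D\le q-p-K\le d\le3L$ and $1\le a\le K$. So if a fixed unit vector $v$ is not $(q-p-K,X^{60})$-flat, then Lemma \ref{sample}(i) gives
\[
\E_\nu\Big|\sum_{j\in\mathcal J_c}\psi\big(2T_j(t)\,v\big)\Big|^2\le K+K^2X^{-10}.
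\]
By Markov's inequality and \eqref{folner}, each $c$ is exceptional with probability at most
\[
16X^4\big(K^{-1}+X^{-10}\big)+|c|/H=O(X^{-6}).
\]

Call the pair $(p,q)$ \emph{spoiled} if at least $K/(4X^2)$ values of $c$ are exceptional for it. This has probability $O(X^{-4})$. Hence, with probability $1-O(X^{-2})$, fewer than $L^2/X^2$ pairs are spoiled. By Step 1, we may therefore assume that there is an unspoiled pair with $p$ and $q$ both biased.

For this pair, \eqref{product} gives $\sum_c|Z_c|>K^2/X^2$. The values of $c$ that are not large contribute at most half of this bound, and $|Z_c|\le K$ always. So more than $K/(2X^2)$ values are large, and more than $K/(4X^2)$ of those are not exceptional. Among the latter there are $c_1<c_2$ with
\[
a:=c_2-c_1\le9X^2 .
\]
Both $uw^{c_1}$ and $uw^{c_2}$ are $(q-p-K,X^{60})$-flat.

\medskip

\emph{Step 3: the directions $u$ and $uw$ are flat.}
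Let $c\in\{0,1\}$, $Y=X^{66}$ and $1\le l\le X^5$. For $i=1,2$,
\[
1+D+|c-c_i|\le1+D+|p+q|+2K\le q-p-K,
\]
because $q-p-|p+q|\ge2D$. Since $Y$ divides $Q$, the two numbers $\frac lYW_{D,c-c_i}(t)$ lie in $Q^{-(q-p-K)}\Z$. Their absolute values are at most $4X^{-61}$. By \eqref{id2} and Step 2, it follows that $\psi\big(\frac lYW_{D,a}(t)\,uw^c\big)=e(s_l)$ with $|s_l|\le8/X$. In particular,
\begin{equation}\label{resonance}
\Big|X^{-5}\sum_{l=1}^{X^5}\psi\Big(\frac lYW_{D,a}(t)\,uw^c\Big)\Big|\ge\frac12 .
\end{equation}

We show that \eqref{resonance} is unlikely unless $uw^c$ is flat. Suppose that a fixed unit vector $v$ is not $(2K,X^{126})$-flat. For $1\le l\le X^5$ we have $Q^{-2K}\Z\subseteq\frac lYQ^{-D}\Z$, since $l$ divides $Q$. So the character $x\mapsto\psi(vlx/Y)$ is not $(D,X^{60})$-flat. Expanding the square and using Lemma \ref{sample}(i), we get for each fixed $a\le9X^2$
\[
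\E_\nu\Big|X^{-5}\sum_{l=1}^{X^5}\psi\Big(\frac lYW_{D,a}(t)\,v\Big)\Big|^2\le X^{-5}+X^{-10}.
\]
By \eqref{folner}, for fixed $a$ and $c$, the probability that \eqref{resonance} holds while $uw^c$ is not $(2K,X^{126})$-flat is thus $O(X^{-5})$. A union bound over $a\le9X^2$ and $c\in\{0,1\}$ completes the proof.
\end{proof}

We now define the graph. The field $\Q(w_1,\dots,w_N)$ is multiquadratic, of degree $r\le2^N$. It has a basis consisting of one square root $\sqrt m$ for each squarefree integer $m$, positive or negative, that is a square in the field. The integer span $\mathcal O$ of this basis is a ring, and it contains every $Qw_\nu$.

\begin{defi}
Let $M=Q^{NH+2K}$ and $\Lambda=M^{-1}\mathcal O$. Take coordinates on $\Lambda\cong\Z^r$ with respect to the basis $\sqrt m/M$. The graph $G_X$ consists of the points of $\Lambda$ all of whose coordinates lie in $\{1,\dots,rXM\}$.
\end{defi}

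Since $\log(rXM)\le N^2$, we have
\begin{equation}\label{size}
|G_X|=(rXM)^r\le\exp\exp(N)=\exp\exp(X^{5610}).
\end{equation}

\begin{lemma}\label{section}
One can assign to the subsets $I\subseteq G_X$ random periodic sets $A_I\subseteq\C$, defined on a common probability space and with common periods, so that $A_{I\cup I'}=A_I\cup A_{I'}$ and
\[
\E\,\mean{\one_{A_I}}\ge\Big(1-\frac1X\Big)\frac{|I|}{|G_X|},
\]
and so that $\E\,\cE(\one_{A_I})=O(1/X)$ whenever $I$ is independent.
\end{lemma}

\begin{proof}
Let $P=(rX+1)M$ and $\tilde I=I+P\Lambda$. The density of $\tilde I$ in $\Lambda$ is $|I|/P^r$, which is at least $(1-1/X)|I|/|G_X|$.

With $u$ and $w$ as above, consider the planar lattice
\[
\Gamma=Q^{-2K}u\,(\Z+\Z w)\subseteq\Lambda .
\]
By the recurrence $w^{j+1}=2tw^j-w^{j-1}$, it contains $uw^{2k}$ for $0\le k<K$. For $z\in\C$, let $[z]\in\Gamma$ be obtained by rounding down both coordinates of $z$ in the given basis of $\Gamma$. Choose $x\in\Lambda/P\Lambda$ uniformly, independently of $u$ and $\nu$, and put
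\[
A_I=\{z\in\C:\ x+[z]\in\tilde I\}.
\]
This set is invariant under $P\Gamma$, and its expected density is $|I|/P^r$. It remains to prove the last assertion, so let $I$ be independent.

Every Galois conjugate of $uw^{2k}$ has modulus 1. In the expansion of an element of the field, each term $x_m\sqrt m$ is an average of its conjugates taken with signs. So the coordinates of $uw^{2k}$ in $\Lambda$ have absolute value at most $M$. By the choice of $P$, no two points of $\tilde I$ differ by $uw^{2k}$.

Write $\one_{\tilde I}=\sum_\psi c_\psi\psi$, summing over the characters of $\Lambda/P\Lambda$, so that $\sum|c_\psi|^2\le1$. Extend each $\psi$ to $\C$, and put $g_\psi(z)=\psi([z])$. For fixed $u$ and $\nu$, orthogonality of characters gives
\[
\E_x\,\cE(\one_{A_I})=\sum_\psi|c_\psi|^2\,\cE(g_\psi)
\]
and
\[
0=\frac1K\sum_{k=0}^{K-1}\E_x\,\one_{\tilde I}(x)\one_{\tilde I}(x+uw^{2k})=\sum_\psi|c_\psi|^2\,S_\psi(u,w).
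\]
It is therefore enough to show that, for each $\psi$,
\begin{equation}\label{compare}
\E\,\big|\cE(g_\psi)-S_\psi(u,w)\big|=O(1/X).
\end{equation}

Consider first the event that, for some $\xi$ with $|\xi|\le X^{127}$, we have $\psi(\gamma)=e(\xi\cdot\gamma)$ for all $\gamma\in\Gamma$. Then $g_\psi(z)=e(\xi\cdot z)+O(1/X)$ uniformly in $z$, so $\cE(g_\psi)=\Omega(\xi)+O(1/X)$. Moreover, $S_\psi(u,w)$ is the average over $k$ of $e(\bar u\xi\cdot w^{2k})$. By Lemma \ref{sample}(ii), this event contributes $O(1/X)$ to \eqref{compare}.

Now suppose that there is no such $\xi$. We have $g_\psi(z+\gamma)=\psi(\gamma)g_\psi(z)$ for $\gamma\in\Gamma$. So every $\xi$ with $\widehat{g_\psi}(\xi)\ne0$ represents $\psi$ on $\Gamma$, and hence $|\xi|>X^{127}$. By \eqref{bessel} and \eqref{energy}, we get $\cE(g_\psi)=O(1/X)$.

In this case $u$ and $uw$ cannot both be $(2K,X^{126})$-flat. Indeed, the angle between them lies in $[\pi/3,\pi/2]$, so $\psi$ would be represented on $\Gamma$ by a vector of length $O(X^{126})$. By Lemma \ref{dichotomy}, the contribution of $|S_\psi(u,w)|$ in this case is $O(1/X)$ as well. This proves \eqref{compare}.
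\end{proof}

\begin{theorem}\label{graph}
The graph $G_X$ satisfies $\alpha(G_X)/|G_X|\le m_1+O(1/\log X)$.
\end{theorem}

\begin{proof}
Let $I$ be a largest independent set. By Lemma \ref{section}, we have $\cE(\one_{A_I})\le X^{-1/2}$ with probability $1-O(X^{-1/2})$. When this holds, Theorem \ref{super} bounds the density of $A_I$ by $m_1+O(1/\log X)$. Taking expectations gives the claim.
\end{proof}

We can now prove the estimates announced in the Introduction.

\begin{corollary}\label{main}
There are absolute constants $c,C>0$ such that, for all large $n$,
\[
m_1+\frac c{n^{2/3}}\le\frac1{\chi_f^{(n)}}\le\frac{f(n)}n\le m_1+\frac C{\log\log\log n}.
\]
In particular, \eqref{intro1} and \eqref{intro2} hold, $\chi_f(\R^2)=1/m_1$, and $\chi_f(G)<\chi_f(\R^2)$ for every finite graph $G$.
\end{corollary}

\begin{proof}
Any $n$ points in the plane determine $O(n^{4/3})$ unit distances \cite{SST}. So Theorem \ref{gap} applies to every graph on $n$ vertices with $\Delta=O(n^{1/3})$, which gives the first inequality. The second is \eqref{hall}.

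For the third, let $X=\lfloor(\log\log n)^{1/6000}\rfloor$. By \eqref{size}, we have $|G_X|\le\sqrt n$. Take $\lfloor n/|G_X|\rfloor$ widely separated copies of $G_X$, add fewer than $\sqrt n$ isolated points, and apply Theorem \ref{graph}. The last two assertions follow from \eqref{easy} and Theorem \ref{gap}.
\end{proof}

Lemma \ref{section} treats all subsets of $G_X$ at once, so it also applies to colourings.

\begin{corollary}\label{field}
Let $F=\Q(\sqrt2,\sqrt3,\sqrt5,\dots)$ be generated by the square roots of the primes. Then $\chi_f(F^2)=\chi_f(\R^2)$ and $\chi(F^2)=\chi(\R^2)$.
\end{corollary}

\begin{proof}
Every $G_X$ lies in $F^2$, so the first equality follows from Theorem \ref{graph} and \eqref{easy}.

Suppose that $F^2$ is $k$-colourable, and let $G$ be any finite graph in $\R^2$. Split $G_X$ into independent sets $I_1,\dots,I_k$. The union of the sets $A_{I_j}$ has expected density at least $1-1/X$. Take a random copy of $G$. The probability that some vertex lies in none of these sets, or that some edge has both ends in one of them, is $O(k|G|^2/X)$. For large $X$ this is less than 1, so $G$ is $k$-colourable. By the de Bruijn--Erd\H os theorem \cite{dBE}, so is $\R^2$.
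\end{proof}

Combined with \cite{OAI}, this shows that some finite graph with coordinates in $F$ needs six colours.

\medskip

The three logarithms in Corollary \ref{main} come from the dimension $r$ in the size of the cube, from the bound $r\le2^N$, and from Theorem \ref{super}. An error term $e^{-c\ell}$ in that theorem would remove one of them. We expect much more to be true.

\begin{conj}
There is a constant $c>0$ such that $f(n)\le m_1n+O(n^{1-c})$.
\end{conj}

By Theorem \ref{gap}, a proof would have to produce unit distance graphs whose minimum degree is at least a fixed power of their order. Such graphs were first constructed only recently \cite{OAI2}.

\appendix

\section{Exponential sums}\label{app}

We first prove part (i) of Lemma \ref{sample} for the full grid, and then pass to a random sample.

We use two classical results. The first is Weil's bound \cite{Weil}: if a polynomial $f$ has degree $k$ modulo a prime $p$, with $1\le k<p$, then
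\[
\Big|\sum_{n\bmod p}e(f(n)/p)\Big|\le(k-1)\sqrt p .
\]
The second is Vinogradov's mean value theorem with explicit constants \cite[Chapter VI, Theorem 1]{Kar}. Let $k\ge3$, $\tau\ge1$ and $U\ge1$ be integers, let $s=k\tau$, and put
\[
V(\mathbf b)=\frac1U\sum_{n=1}^Ue(b_1n+\dots+b_kn^k).
\]
Then
\begin{equation}\label{vmvt}
\int_{(\R/\Z)^k}|V(\mathbf b)|^{2s}\,d\mathbf b\le s^{6s}(2k)^{4(k+1)s}\,U^{-\frac{k(k+1)}2\left(1-(1-1/k)^\tau\right)}.
\end{equation}
We write $\|x\|$ for the distance from $x$ to the nearest integer.

\begin{lemma}\label{weyl}
Let $D\le d\le3L$, $1\le a\le K$ and $U=Q/2$. If a character $\varphi$ of $\Q$ satisfies
\[
\Big|\frac1U\sum_{n=1}^U\varphi\big(W_{d,a}(n/Q)\big)\Big|>\frac12X^{-10},
\]
then $\varphi$ is $(d,X^{60})$-flat.
\end{lemma}

\begin{proof}
Write $W=W_{d,a}$ and $k=d+a\le H$. The polynomial $\tilde W(n)=Q^kW(n/Q)$ has integer coefficients and leading term $-2^kn^k$. Choose a real $\alpha$ with $\varphi(Q^{-k})=e(\alpha)$. The terms of the sum are then $e(\alpha\tilde W(n))$, and their average has modulus at least $1/H$.

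\medskip

\emph{Step 1: $\alpha$ is close to a rational with small denominator.}
For an integer $0\le y\le U/(4H)$, let $\mathbf b(y)$ be the vector of non-constant coefficients of $n\mapsto\alpha\tilde W(n+y)$. Then $|V(\mathbf b(y))|\ge1/(2H)$. Hence $|V|\ge1/(4H)$ on the box
\[
\big\{\mathbf b:\ \|b_j-b_j(y)\|\le U^{-j}/(8\pi H^2)\ \text{ for } 1\le j\le k\big\},
\]
whose volume is $(4\pi H^2)^{-k}U^{-k(k+1)/2}$.

Apply \eqref{vmvt} with $\tau=H^2$. Since $(1-1/k)^\tau\le e^{-H}$ and $\log U\le H^{12}$, its right side is at most $\exp(O(H^4\log H))\,U^{-k(k+1)/2}$. So no more than $R_0=\lfloor\exp(H^5)\rfloor$ of the boxes can be pairwise disjoint.

We have $b_{k-1}(y)=b_{k-1}(0)+y\gamma$, where $\gamma=-k2^k\alpha$. Therefore the points $y\gamma\in\R/\Z$ with $0\le y\le U/(4H)$ have no $U^{1-k}$-separated subset with $R_0+1$ elements. Taking $y=0,\dots,R_0$, we find $1\le q_0\le R_0$ with
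\[
\beta_0:=\|q_0\gamma\|<U^{1-k}.
\]
Let $l_0=\lfloor U/(4Hq_0)\rfloor\ge U/(8HR_0)$. The points $lq_0\gamma$ with $0\le l\le l_0$ advance in steps of $\beta_0$ along an arc of length $l_0\beta_0<1/2$. If this length were at least $2R_0U^{1-k}$, we could select $R_0+1$ separated points. Hence $\beta_0\le16HR_0^2U^{-k}$.

Put $R=2^{H^6}$. Dividing by $q_0k2^k$, we conclude that
\[
\alpha=\frac bq+\frac\xi{Q^k},\qquad\gcd(b,q)=1,\quad1\le q\le R,\quad|\xi|\le R .
\]

\emph{Step 2: $q$ divides $Q$.}
We have $e(\alpha\tilde W(n))=e(b\tilde W(n)/q)\,e(\xi W(n/Q))$. The first factor has period $q$. Since $|W'|\ll H$ on $[0,\frac12]$, the second factor varies by $O(HR^2/Q)$ on each block of $q$ consecutive integers. As $Q\ge R^{10}$, our average equals $\Sigma\cdot\mathcal I+O(1/H)$, where
\[
\Sigma=\frac1q\sum_{n\bmod q}e\big(b\tilde W(n)/q\big),\qquad\mathcal I=2\int_0^{1/2}e(\xi W(t))\,dt .
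\]
Both factors have modulus at most 1, so both have modulus at least $X^{-10}/4$.

Suppose that a prime $p>H^5$ divides $q$, and let $p^j$ be its exact power in $q$. By the Chinese remainder theorem, $|\Sigma|$ is at most the modulus of the average of $e(b'\tilde W(n)/p^j)$ modulo $p^j$, for some $b'$ coprime to $p$. If $j=1$, this is at most $k/\sqrt p$ by Weil's bound. If $j\ge2$, write $n=n_0+p^{j-1}n_1$ and sum over $n_1$. Only the $n_0$ with $p\mid\tilde W'(n_0)$ survive, and we get the bound $k/p$. In both cases $|\Sigma|\le H^{-3/2}$, a contradiction.

So every prime factor of $q$ is at most $H^5$. Its exponent is at most $H^6$, because $q\le R$. Thus $q$ divides $Q$, and $\varphi(Q^{1-k})=e(Q\alpha)=e(\xi Q^{1-k})$. Since $k-1\ge d$, it follows that $\varphi(x)=e(\xi x)$ on $Q^{-d}\Z$.

\medskip

\emph{Step 3: $|\xi|\le X^{60}$.}
For $t=\cos\theta$, differentiating $4\sin d\theta\sin a\theta$ gives
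\[
|W'(t)|\ge4d\,|\cos d\theta\,\sin a\theta|-4a .
\]
Outside a set of $t\in[0,\frac12]$ of measure $O(X^{-20})$, both $|\cos d\theta|$ and $|\sin a\theta|$ are at least $X^{-20}$, and then $|W'(t)|\ge dX^{-40}$.

The set on which $|W'|\ge dX^{-40}$ splits into $O(d)$ intervals on which $W'$ is monotone. If $\xi\ne0$, integration by parts bounds the integral over each of them by $O(X^{40}/(d|\xi|))$. Therefore
\[
X^{-10}/4\le|\mathcal I|\ll X^{-20}+X^{40}/|\xi|,
\]
which gives $|\xi|\ll X^{50}$.
\end{proof}

The passage to a short list of parameters is the random sampling idea of Alon and Roichman \cite{AR}.

\begin{proof}[Proof of Lemma \ref{sample}]
Choose $t_1,\dots,t_N$ independently and uniformly from the grid $\{n/Q:1\le n\le Q/2\}$.

For (i), write $\varphi(W_{d,a}(n/Q))=e(\alpha\tilde W(n))$ as above. Since $|\tilde W(n)|\le4Q^H$, replacing $\alpha$ by the nearest multiple of $Q^{-H-1}$ changes each term by $O(1/Q)$. This leaves at most $\exp(H^{14})$ triples $(d,a,\alpha\bmod1)$ to consider. For each of them, Hoeffding's inequality shows that the sample average is within $1/H$ of the grid average, except with probability at most $4\exp(-N/(4H^2))$. Since $N=H^{17}$, this holds for all triples at once with probability at least $3/4$. Then (i) follows from Lemma \ref{weyl}.

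For (ii), let $t=\cos\theta$ and put
\[
\rho(t)^2=\sum_{l\ne0}\frac1{l^2}\Big|\frac1K\sum_{k=0}^{K-1}e^{2ilk\theta}\Big|^2 .
\]
The function $\vartheta\mapsto e(\xi\cdot e^{i\vartheta})$ has mean $\Omega(\xi)$, and its derivative is at most $2\pi|\xi|$ in modulus. Expanding it in a Fourier series and applying the Cauchy--Schwarz inequality, we see that the supremum in (ii) is at most $2\pi X^{127}\rho(t_\nu)$.

The integral of $\rho^2$ over $\theta\in[0,\pi]$ is $O(1/K)$. The terms with $|l|>K$ contribute $O(1/K)$ at every point, and the sum of the others has derivative $O(K^2)$. So the mean of $\rho^2$ over the grid is also $O(1/K)$. By Markov's inequality, with probability at least $3/4$,
\[
\frac1N\sum_\nu\rho(t_\nu)\ll K^{-1/2}=X^{-130},
\]
which implies (ii). Thus both properties hold with positive probability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} N. Alon, Y. Roichman, \emph{Random Cayley graphs and expanders}, Random Structures Algorithms \textbf{5} (1994), 271--284.

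\bibitem{ACMVZ} G. Ambrus, A. Csisz\'arik, M. Matolcsi, D. Varga, P. Zs\'amboki, \emph{The density of planar sets avoiding unit distances}, Math. Program. \textbf{207} (2024), 303--327.

\bibitem{BPS} T. Bellitto, A. P\^echer, A. S\'edillot, \emph{On the density of sets of the Euclidean plane avoiding distance 1}, Discrete Math. Theor. Comput. Sci. \textbf{23} (2021), no.~1.

\bibitem{dBE} N. G. de Bruijn, P. Erd\H os, \emph{A colour problem for infinite graphs and a problem in the theory of relations}, Nederl. Akad. Wetensch. Proc. Ser. A \textbf{54} (1951), 371--373.

\bibitem{Bukh} B. Bukh, \emph{Measurable sets with excluded distances}, Geom. Funct. Anal. \textbf{18} (2008), 668--697.

\bibitem{CS} D. Castro-Silva, \emph{Geometrical sets with forbidden configurations}, Forum Math. Sigma \textbf{11} (2023).

\bibitem{CR} D. W. Cranston, L. Rabern, \emph{The fractional chromatic number of the plane}, Combinatorica \textbf{37} (2017), 837--861.

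\bibitem{Croft} H. T. Croft, \emph{Incidence incidents}, Eureka \textbf{30} (1967), 22--26.

\bibitem{Dav} J. Davies, \emph{Measurable obstructions for unmeasurable colourings}, arXiv:2610.12301.

\bibitem{DV} \'A. D\'ucz, D. Varga, \emph{A unit-distance graph in the plane with independence ratio below 1/4}, arXiv:2606.28157.

\bibitem{Er} P. Erd\H os, \emph{Some combinatorial and metric problems in geometry}, Intuitive Geometry (Si\'ofok, 1985), North-Holland, 1987, 167--177.

\bibitem{deG} A. de Grey, \emph{The chromatic number of the plane is at least 5}, Geombinatorics \textbf{28} (2018), 18--31.

\bibitem{cap} A. Ibiapina, C. A. Gomes, A. Pio, S. Belo, E. Ferreira, \emph{An orthogonality inequality in $\mathbb{RP}^{n-1}$ and the double-cap conjecture}, arXiv:2610.27523.

\bibitem{Kar} A. A. Karatsuba, \emph{Basic Analytic Number Theory}, Springer, 1993.

\bibitem{LR} D. G. Larman, C. A. Rogers, \emph{The realization of distances within sets in Euclidean space}, Mathematika \textbf{19} (1972), 1--24.

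\bibitem{LS} S. Li, Y. Su, \emph{Every $n$ points in the plane contain $(m_1+o(1))n$ points with no unit distance}, arXiv:2610.15424.

\bibitem{MRVZ} M. Matolcsi, I. Z. Ruzsa, D. Varga, P. Zs\'amboki, \emph{The fractional chromatic number of the plane is at least 4}, arXiv:2311.10069.

\bibitem{OAI} OpenAI, \emph{The Euclidean plane is not five-colorable}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{OAI2} OpenAI, \emph{Planar point sets with many unit distances}, preprint, 2026.

\bibitem{SST} J. Spencer, E. Szemer\'edi, W. T. Trotter, \emph{Unit distances in the Euclidean plane}, Graph Theory and Combinatorics (Cambridge, 1983), Academic Press, 1984, 293--303.

\bibitem{Weil} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\end{thebibliography}

\end{document}
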